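\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ov}{\overline}
\newcommand{\tto}{\longrightarrow}

\begin{document}

\title[The beta modulus and uniform quotient maps]{The beta modulus and uniform quotient maps:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dilworth, Kutzarova, Lancien and Randrianarivony bounded the $(\beta)$-modulus of the domain of a uniform quotient map in terms of the asymptotic geometry of its range. We give a short proof of their theorem, which rests on one inequality between the values of the modulus of co-uniform continuity at two scales. The proof improves the constants, and it also applies to coarse quotient maps.
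\end{abstract}
\subjclass[2020]{Primary 46B80; Secondary 46B20}

\maketitle

\section{Introduction}

Our terminology is that of \cite{BJLPS} and \cite[Chapter 11]{BL}, and $B(x,r)$ always stands for a closed ball. A uniformly continuous map $T$ between metric spaces is a \emph{uniform quotient map} if it is also \emph{co-uniformly continuous}, that is, if to each $r>0$ there corresponds $s>0$ with
$$B(Tx,s)\subset T\left(B(x,r)\right)\quad\text{for all }x.$$
We say that $T$ is \emph{Lipschitz for large distances} if for each $d>0$ it satisfies a Lipschitz condition on the pairs of points at distance at least $d$. The best constant in that condition is written $L_d^T$.

\medskip

Lima and Randrianarivony \cite{LR} used property $(\beta)$ of Rolewicz to show that $\ell_q$ is not a uniform quotient of $\ell_p$ when $1<p<q<\infty$. Their method is known as the fork argument. Dilworth, Kutzarova, Lancien and Randrianarivony developed it into a general comparison of moduli \cite[Theorem 3.1]{DKLR}, and Zhang adapted it to obtain a comparison for coarse quotients \cite[Theorem 3.2]{Z1}. In these proofs one selects a pair of points at which the co-Lipschitz constant for large distances is nearly attained, lifts a configuration lying between them, and tracks the errors to show that the lifted fork is nearly straight. Baudier and Zhang \cite{BZ} found a second route to results of this kind. They lift whole countably branching trees, and estimate the distortion of these trees by a self-improvement argument in the manner of Johnson and Schechtman \cite{JS} and Kloeckner \cite{Kl}. See also \cite{Z2} and \cite{BG}.

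Here we prove \cite[Theorem 3.1]{DKLR}, with better constants, by applying self-improvement to the modulus of co-uniform continuity $\omega$ of the map itself. We check that
$$\omega\big((3-2\delta)r\big)\ge\Big(1+\frac2\lambda\Big)\omega(r)\quad\text{for all large }r,$$
where $\delta$ comes from the geometry of the domain and $\lambda$ from that of the range. Since $\omega$ grows linearly, $3-2\delta\ge 1+2/\lambda$, and this is the theorem. No extremal pair has to be selected, so there are no errors to track, and no trees are needed.

We keep from \cite{LR} the idea of lifting a three-step path which branches at its second step. Such paths form the basic graph of \cite{DKR}, and the way in which property $(\beta)$ shortens one of them is recorded, for bi-Lipschitz embeddings, in \cite[Lemma 2.2]{BZ}. Our contribution is the inequality for $\omega$ and its use in place of the extremal argument. No result of these papers is used in the proof.

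\section{Asymptotic moduli}

Let $X$ be an infinite-dimensional Banach space, with closed unit ball $B_X$ and unit sphere $S_X$. Property $(\beta)$ originates in the work of Rolewicz \cite{R}. We use Kutzarova's formulation \cite{Ku} and the associated modulus from \cite{ADC}. A sequence is \emph{$\tau$-separated} if its terms are at mutual distances at least $\tau$. Given $0<\tau<1$, let us call a number $\delta\ge0$ \emph{$\tau$-admissible} if the following holds for all $z\in X$ and $r>0$:
\begin{equation}\label{beta}
\begin{gathered}
\text{if $x\in B(z,r)$ and $(z_n)_{n\ge1}\subset B(z,r)$ is $\tau r$-separated,}\\
\text{then $\|x-z_n\|\le 2(1-\delta)r$ for some $n$.}
\end{gathered}
\end{equation}
By translation and dilation, it is equivalent to ask this only for the ball $B_X$. The \emph{$(\beta)$-modulus} $\ov\beta_X(\tau)$ is the supremum of the $\tau$-admissible numbers, and \emph{property $(\beta)$} means that it is positive for every $\tau$. The number $0$ is always admissible. By Riesz's lemma $B_X$ contains a $\tau$-separated sequence, so no admissible number exceeds $1$.

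\medskip

The \emph{modulus of asymptotic uniform smoothness} is due to Milman \cite{M}. In the notation of \cite{JLPS}, it is
$$\ov\rho_X(t)=\sup_{x\in S_X}\ \inf_{Z}\ \sup_{z\in S_Z}\|x+tz\|-1,$$
where $Z$ runs through the closed subspaces of finite codimension in $X$. The triangle inequality gives $0\le\ov\rho_X(t)\le t$.

\section{The beta modulus and uniform quotient maps}

We first set up the notation and verify the standard growth estimates (compare \cite[Chapter 11]{BL} and \cite[Section 3]{LR}). Let $X$ and $Y$ be infinite-dimensional Banach spaces, let $S\subset X$, and let $T:S\tto Y$ be a surjective uniform quotient map which is Lipschitz for large distances. For $r>0$ put
$$\Omega(r)=\sup\{\|Tx-Tx'\|:\ x,x'\in S,\ \|x-x'\|\le r\},$$
and let $\omega(r)$ be the largest element of $[0,\infty]$ such that, for all $x\in S$ and $y\in Y$,
\begin{equation}\label{lift}
\|y-Tx\|<\omega(r)\ \Longrightarrow\ y=Tx'\text{ for some }x'\in S\text{ with }\|x-x'\|\le r.
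\end{equation}
Both functions are nondecreasing, and $0<\omega\le\Omega$. The co-Lipschitz constant of $T$ for distances at least $d$ is $c_d=\inf_{r\ge d}\omega(r)/r$. Thus the constant $C^T=\lim_{d\to\infty}c_d$ of \cite{DKLR} is the lower limit of $\omega(r)/r$, and we have
\begin{equation}\label{growth}
0<C^T=\liminf_{r\to\infty}\frac{\omega(r)}r\le\limsup_{r\to\infty}\frac{\Omega(r)}r\le L_1^T<\infty.
\end{equation}
Indeed, cutting a segment into $n$ equal parts and using \eqref{lift} on each part shows that $\omega(n)\ge n\omega(1)$, whence $C^T\ge\omega(1)>0$. Also $\Omega(r)\le\Omega(1)+L_1^Tr$, and $\Omega(1)\le\Omega(d)+L_d^T$ is finite, as one sees by taking $d$ small.

\medskip

The last assertion of the following theorem is \cite[Theorem 3.1]{DKLR}.

\begin{thm}\label{main}
Let $X$, $Y$ and $T:S\tto Y$ be as above, and let $t_0\in(0,1]$ and $\alpha\in[0,1]$. Suppose that, whenever $u\in S_Y$ and $\eta>0$, some normalized basic sequence $(e_n)$ in $Y$ with basis constant at most $2$ satisfies $\|u\pm t_0e_n\|\le1+\alpha+\eta$ for all $n$. Then
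$$\ov\beta_X(\tau)\le\frac{\alpha}{1+\alpha}\qquad\text{for }\ 0<\tau<\frac{C^Tt_0}{2(1+\alpha)L_1^T}.$$
In particular,
$$\frac23\,\ov\beta_X\left(\frac{C^Tt_0}{12L_1^T}\right)\le\alpha.$$
\end{thm}

All these values of $\tau$ are less than $1/2$ by \eqref{growth}, and they include $C^Tt_0/(12L_1^T)$ because $2(1+\alpha)\le4$. The basis constant will be used only through the inequality $1=\|e_n\|\le2\|e_n-e_m\|$ for $n<m$.

\begin{proof}
Let $\delta$ be $\tau$-admissible, and take any $\lambda>1+\alpha$ so close to $1+\alpha$ that $L_1^T\tau<C^Tt_0/(2\lambda)$. By \eqref{growth}, every sufficiently large $r$ satisfies
\begin{equation}\label{large}
\Omega(\tau r)<\frac{t_0h}{2},\qquad\text{where } h=\frac{\omega(r)}\lambda.
\end{equation}
We claim that for these $r$,
\begin{equation}\label{key}
\omega\big((3-2\delta)r\big)\ge\omega(r)+2h=\Big(1+\frac2\lambda\Big)\omega(r).
\end{equation}

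Let $x\in S$ and $y\in Y$ with $\|y-Tx\|<\omega(r)+2h$. We must find a preimage of $y$ within distance $(3-2\delta)r$ of $x$. Since $3-2\delta\ge1$, we may assume by \eqref{lift} that $\|y-Tx\|\ge\omega(r)$. Put $u=(y-Tx)/\|y-Tx\|$, choose $(e_n)$ as in the hypothesis with $\|u\pm t_0e_n\|<\lambda$, and set
$$p=y-2hu,\qquad y_n=y-hu+ht_0e_n.$$
The three steps of the path $Tx,\ p,\ y_n,\ y$ have lengths
$$\big|\,\|y-Tx\|-2h\,\big|,\qquad h\|u+t_0e_n\|,\qquad h\|u-t_0e_n\|,$$
all less than $\omega(r)$ (for the first, recall that $h<\omega(r)$). So \eqref{lift} lifts it to a path $x,\ z,\ z_n,\ x_n$ in $S$ with steps of length at most $r$, where $z$ does not depend on $n$. For $n\ne m$ we have $\|Tz_n-Tz_m\|\ge t_0h/2$, and hence $\|z_n-z_m\|>\tau r$ by \eqref{large}. Now \eqref{beta} provides an $n$ with $\|x-z_n\|\le2(1-\delta)r$. Then $\|x-x_n\|\le(3-2\delta)r$ and $Tx_n=y$, which proves \eqref{key}.

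Dividing \eqref{key} by $r$ and taking lower limits gives $(3-2\delta)C^T\ge(1+2/\lambda)C^T$, that is, $\delta\le1-1/\lambda$. It remains to let $\lambda$ decrease to $1+\alpha$ and take the supremum over $\delta$.
\end{proof}

\begin{rmk}
The factor $\frac23$ in \cite{DKLR} comes from cutting the segment $[Tx,y]$ into three equal parts, which would put $3h$ in place of $\omega(r)+2h$ in \eqref{key}. But the first step of the path makes no detour, so it can use the full radius $\omega(r)$.
\end{rmk}

The comparison with asymptotic uniform smoothness follows as in \cite[Corollary 3.2]{DKLR}.

\begin{cor}\label{aus}
Let $X$, $Y$ and $T:S\tto Y$ be as at the start of this section. Then
$$\ov\beta_X\left(\frac{C^Tt}{5L_1^T}\right)\le\ov\rho_Y(t)\qquad\text{for }0<t\le1.$$
\end{cor}

\begin{proof}
Given $u\in S_Y$ and $\eta>0$, take a closed finite-codimensional subspace $Z$ of $Y$ such that $\|u+tz\|\le1+\ov\rho_Y(t)+\eta$ for all $z\in S_Z$. By Mazur's theorem, every infinite-dimensional Banach space, and so $Z$, contains a normalized basic sequence with basis constant at most $2$. Hence Theorem \ref{main} applies with $t_0=t$ and $\alpha=\ov\rho_Y(t)$.
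\end{proof}

\section{The beta modulus and coarse quotient maps}

The proof above tolerates a bounded error in each lifting. Let $T:S\tto Y$ now be an arbitrary map on a nonempty subset $S$ of $X$, and let $K\ge0$. Define $\Omega$ as before. Define $\omega_K(r)$ as in \eqref{lift}, with $\|y-Tx'\|\le K$ in place of $y=Tx'$, and put $C_K=\liminf_{r\to\infty}\omega_K(r)/r$.

\begin{prop}\label{coarse}
Suppose that $C_K>0$ and $L=\limsup_{r\to\infty}\Omega(r)/r<\infty$. Then Theorem \ref{main} and Corollary \ref{aus} hold for this map $T$, with $C_K$ and $L$ in place of $C^T$ and $L_1^T$.
\end{prop}

\begin{proof}
We have $\omega_K\le\Omega+K$, so $C_K\le L$. Choose $\delta$ and $\lambda$ as before, and set $h=(\omega_K(r)-K)/\lambda$. For all large $r$ we have $\Omega(\tau r)+2K<t_0h/2$. Given $x\in S$ and $y\in Y$ with $\omega_K(r)\le\|y-Tx\|<\omega_K(r)+2h$, define $p$ and $y_n$ by the same formulas. The first step of the path $Tx,\ p,\ y_n,\ y$ is shorter than $\omega_K(r)$, and the other two are shorter than $\omega_K(r)-K$. We can therefore choose successively $z$, $z_n$, $x_n$ in $S$, with steps of length at most $r$ starting from $x$, whose images are within $K$ of $p$, $y_n$, $y$ respectively. For $n\neq m$ we have $\|Tz_n-Tz_m\|\ge t_0h/2-2K>\Omega(\tau r)$, so \eqref{beta} again gives $\|x-x_n\|\le(3-2\delta)r$ for some $n$. Thus
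$$\omega_K\big((3-2\delta)r\big)\ge\Big(1+\frac2\lambda\Big)\omega_K(r)-\frac{2K}{\lambda}.$$
Dividing by $r$ and taking lower limits, we conclude as before.
\end{proof}

\begin{rmk}
Proposition \ref{coarse} covers the coarse Lipschitz coarse quotient maps of \cite{Z1}. In the notation of that paper, they satisfy $L\le\operatorname{Lip}_\infty(T)<\infty$ and $C_K=1/c_\infty(T)>0$ (see \cite[Section 2]{Z1}). We thus recover \cite[Theorem 3.2]{Z1}, with $5$ and $1$ in place of its constants $48$ and $\frac32$.
\end{rmk}

\end{document}
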